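\documentclass[final,3p,sort&compress,times,twocolumn,10pt]{elsarticle}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\mev}{{\rm MeV}}
\newcommand{\fm}{{\rm fm}}
\newcommand{\ta}{\tilde a}

\begin{document}
\begin{frontmatter}

\title{Production-independent extraction of $ND$ scattering lengths and poles from the $\Lambda_b\to\pi^-pD^0$ line shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $s$-wave $pD^0$ spectrum in $\Lambda_b\to\pi^-pD^0$ is inverted analytically, making use of the interplay of the $pD^0$ and $nD^+$ thresholds. The production vertex may have any isospin content and any smooth energy dependence, and both isospin channels may be absorptive. At leading order we obtain the two complex $ND$ scattering lengths in closed form. To all orders in the effective-range expansion, we show that the spectrum generically fixes the near-threshold poles together with their Riemann sheets, and fixes the elastic $pD^0$ $S$-matrix element up to a smooth real phase. Applied to the published fit of the LHCb data, the analysis changes the isovector scattering length from $-3.8^{+1.4}_{-2.0}+i\,2.7^{+1.6}_{-2.7}$~fm to $-2.5^{+0.9}_{-0.7}+i\,0.7^{+0.8}_{-0.7}$~fm, because the former value contains a large threshold-splitting effect. No new fit is performed, and these errors remain conditional on the published one.
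\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The $ND$ system is the charmed counterpart of $\bar KN$, and it is still not settled whether it binds near threshold. Several coupled-channel models~\cite{Mizutani,Haidenbauer} give a strong isovector attraction, which has been linked to the $\Sigma_c(2800)$~\cite{Belle}, whereas a chiral calculation finds binding only in the isoscalar channel~\cite{Wang}. Femtoscopy has been proposed to discriminate between the models~\cite{Barbat,Shen}, and there are physical-point lattice results for the anticharmed system~\cite{Yamada}. The latest LHCb amplitude analysis leaves the spin and parity of the $\Sigma_c(2800)^0$ undecided~\cite{LHCb26}.

For isospin $I$, the low-energy $s$-wave amplitude is $1/(\gamma_I-ik)$ with\footnote{With this sign convention, a shallow bound state corresponds to a large negative scattering length.}
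\begin{equation}
 \gamma_I=\frac1{a_I}+\frac12r_Ik^2+\ldots
 \label{eq:ere}
\end{equation}
Scattering lengths can be measured through threshold cusps, as was first done with precision for $\pi\pi$ following Refs.~\cite{Cabibbo,Colangelo}. To our knowledge, the only extraction of both $a_I$ from $ND$ data is that of Sakai, Guo, and Kubis~\cite{SGK}. They fitted the $nD^+$ cusp in the LHCb spectrum of $\Lambda_b\to\pi^-pD^0$~\cite{LHCb17} and reported
\begin{align}
 \ta_0&=-0.79^{+0.66}_{-0.61}~\fm,\nonumber\\
 \ta_1&=\left(-3.8^{+1.4}_{-2.0}+i\,2.7^{+1.6}_{-2.7}\right)\fm,
 \label{eq:old}
\end{align}
together with a quasi-bound state at $2801.8-i\,2.6$~MeV. The reason for our tilde will be explained below. Their extraction assumes a constant and purely isoscalar production vertex, truncates Eq.~\eqref{eq:ere} at leading order (LO), and sets $\im\ta_0=0$.

It is not obvious that a spectrum contains enough information to do without such assumptions. The two slopes at a cusp depend on the production ratio of the two channels, and different pole configurations can give the same line shape~\cite{Santos}. The dispersive method of Ref.~\cite{Gasparyan} avoids a production model, but it requires elastic rescattering. Near-threshold line shapes have since been classified at LO~\cite{Dong,Zhang}, and the cusps at two nearby thresholds have been related to each other~\cite{Sone}. These works compute the line shape from the amplitude. In the present study we solve the inverse problem for the lower of two nearby channels, with the production left arbitrary.

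In Sec.~\ref{sec:setup}, we construct combinations of the spectrum in which the production cancels exactly. In Sec.~\ref{sec:results}, they are used to obtain the scattering lengths, to prove the uniqueness of the poles, and to identify the remaining ambiguity. Section~\ref{sec:summary} contains a summary.

\section{Setup}
\label{sec:setup}

First, we specify the scattering amplitude. Channels 1 and 2 are $pD^0$ and $nD^+$, and $E$ is the invariant mass measured from the $pD^0$ threshold. The momenta are
\begin{equation}
 p_1^2=2\mu E,\qquad p_2^2=p_1^2-\kappa^2,\qquad \kappa^2=2\mu\delta,
\end{equation}
where $\delta=6.11$~MeV is the threshold splitting, $\mu=625$~MeV, and $\kappa=87.4~\mev=0.443~\fm^{-1}$.\footnote{The two reduced masses differ by $0.2\%$. The difference can be absorbed by rescaling the second row and column of $M$, and it is neglected in the numerical values.} With $p={\rm diag}(p_1,p_2)$, the amplitude and its denominator are~\cite{Ross}
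\begin{align}
 f&=(M-ip)^{-1},\nonumber\\
 \mathcal D(p_1,p_2)&=(M_{11}-ip_1)(M_{22}-ip_2)-M_{12}^2 .
 \label{eq:f}
\end{align}
The symmetric matrix $M(E)$ contains all orders of the effective-range expansion. Lower channels such as $\pi\Lambda_c$ and $\pi\Sigma_c$ make it complex, and unitarity requires $\im M$ to be negative semidefinite at real $E$. If the interaction conserves isospin, then
\begin{equation}
 M_{11}=M_{22}=\frac{\gamma_0+\gamma_1}2,\qquad M_{12}=\frac{\gamma_0-\gamma_1}2,
 \label{eq:iso}
\end{equation}
as in the description of the $X(3872)$ in Ref.~\cite{Braaten}. We take $k^2=s\equiv(p_1^2+p_2^2)/2$ in Eq.~\eqref{eq:ere}. Equation~\eqref{eq:iso} will be used only where isospin labels appear.

Second, we consider the production. For each helicity configuration $\lambda$, the decay amplitude is $fP_\lambda$ with a two-component vertex $P_\lambda(E)$~\cite{Aitchison}. Its $pD^0$ component is
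\begin{equation}
 \mathcal A_\lambda=\frac{n_\lambda}{\mathcal D},\qquad
 n_\lambda=P_{\lambda1}(M_{22}-ip_2)-P_{\lambda2}M_{12},
 \label{eq:A}
\end{equation}
and the spectrum is
\begin{equation}
 \frac{d\Gamma}{dE}=p_1F(E),\qquad F=\sum_\lambda|\mathcal A_\lambda|^2\not\equiv0 .
\end{equation}
Smooth factors such as the pion momentum are included in $P_\lambda$. The fit of Ref.~\cite{SGK} corresponds to constant $M$ and $P_\lambda\propto(1,1)$.

Let $\Omega$ be a convex region of the complex $E$ plane that is symmetric about the real axis and contains both thresholds. We call an amplitude \emph{admissible} if $M$ and $P_\lambda$ are holomorphic in $\Omega$ and $M_{12}$ has no zero there.\footnote{Physically, $\Omega$ is limited by the two-pion-exchange cuts, which start $M_\pi^2/2\mu\simeq15$~MeV below the respective thresholds, and by the $\eta\Lambda_c$ threshold at 2834~MeV. Multi-body thresholds and radiative corrections are neglected, as in Ref.~\cite{SGK}.} In the isospin-symmetric case, the last condition means $\gamma_0\neq\gamma_1$. All amplitudes below are admissible.

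The pairs $(p_1,p_2)$ with $E\in\Omega$ form a connected four-sheeted Riemann surface, since either sign can be reversed by encircling the corresponding threshold. The poles of $f$ are the zeros of $\mathcal D$ on this surface. Two elementary properties will be needed.

(i) If $p_1\ne0$, then $\mathcal D(p_1,p_2)$ and $\mathcal D(-p_1,p_2)$ cannot both vanish. Their difference is $-2ip_1(M_{22}-ip_2)$, and if it is zero, both equal $-M_{12}^2\neq0$. The same holds with the channels interchanged.

(ii) Every holomorphic function on the surface that is even in $p_1$ is a possible numerator $n_\lambda$. Such a function has the form $\alpha(E)-ip_2\beta(E)$, and it is obtained with $P_{\lambda1}=\beta$ and $P_{\lambda2}=(\beta M_{22}-\alpha)/M_{12}$.

Third, we eliminate the production. The elastic $S$-matrix element is~\cite{Newton}
\begin{equation}
 S(p_1,p_2)\equiv1+2ip_1f_{11}=\frac{\mathcal D(-p_1,p_2)}{\mathcal D(p_1,p_2)} .
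 \label{eq:S}
\end{equation}
Because $n_\lambda$ is even in $p_1$, one has the familiar relation between neighboring sheets,
\begin{equation}
 \mathcal A_\lambda(p_1,p_2)=S(p_1,p_2)\,\mathcal A_\lambda(-p_1,p_2).
 \label{eq:watson}
\end{equation}
For any function $X$ on the surface, define $\bar X(p_1,p_2)=[X(p_1^*,p_2^*)]^*$. The momentum $p_2$ is real for $E>\delta$ and imaginary for $0<E<\delta$. In these two intervals, $F$ therefore coincides with the two different meromorphic functions
\begin{align}
 F_>(p_1,p_2)&=\sum_\lambda\mathcal A_\lambda(p_1,p_2)\,\bar{\mathcal A}_\lambda(p_1,p_2),\nonumber\\
 F_<(p_1,p_2)&=\sum_\lambda\mathcal A_\lambda(p_1,p_2)\,\bar{\mathcal A}_\lambda(p_1,-p_2).
 \label{eq:F}
\end{align}
By the identity theorem, the spectrum determines both of them on all four sheets.\footnote{Using the modulus of an analytic function on two intersecting curves is a known idea in phase retrieval~\cite{Jaming,Chalendar}. Here the two curves are the physical intervals, which meet at a right angle at $p_2=0$. Since $F$ is an incoherent sum, the amplitudes $\mathcal A_\lambda$ themselves cannot be recovered.} The factor $S$ in Eq.~\eqref{eq:watson} is the same for all $\lambda$, so that
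\begin{align}
 \rho_>&\equiv\frac{F_>(p_1,p_2)}{F_>(-p_1,p_2)}=S(p_1,p_2)\,\bar S(p_1,p_2),\nonumber\\
 \rho_<&\equiv\frac{F_<(p_1,p_2)}{F_<(-p_1,p_2)}=S(p_1,p_2)\,\bar S(p_1,-p_2).
 \label{eq:rho}
\end{align}
The production has dropped out. In its own physical interval, each ratio is the squared inelasticity $|S|^2$ of $pD^0$ scattering.

Combining the two intervals also removes $\bar S$:
\begin{equation}
 Q\equiv\frac{\rho_>(p_1,p_2)}{\rho_<(p_1,-p_2)}
 =\frac{S(p_1,p_2)}{S(p_1,-p_2)}
 =\frac{\mathcal D_{-+}\mathcal D_{+-}}{\mathcal D_{++}\mathcal D_{--}},
 \label{eq:Q}
\end{equation}
where the subscripts are the signs of $p_1$ and $p_2$. Multiplying out Eq.~\eqref{eq:f} gives
\begin{align}
 \mathcal D_{++}\mathcal D_{--}&=M_{12}^2\,(W+2p_1p_2),\nonumber\\
 \mathcal D_{-+}\mathcal D_{+-}&=M_{12}^2\,(W-2p_1p_2),
\end{align}
with
\begin{equation}
 W(E)=\frac{(\det M)^2+M_{22}^2p_1^2+M_{11}^2p_2^2+p_1^2p_2^2}{M_{12}^2}.
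 \label{eq:Wdef}
\end{equation}
Hence this complex function of the scattering matrix alone is given by the spectrum:
\begin{equation}
 W=2p_1p_2\,\frac{1+Q}{1-Q}.
 \label{eq:master}
\end{equation}
No expansion has been made in deriving Eq.~\eqref{eq:master}.

The mechanism is easy to see for small, constant $a_I$. The part of $\ln F$ that is odd in $p_1$ is then
\begin{align}
 \re\ln S={}&-p_1\,\im(a_0+a_1)\nonumber\\
 &-\tfrac12p_1\,\re\!\left[p_2(a_0-a_1)^2\right]+\mathcal O(a^3).
\end{align}
The usual cusp term, linear in $p_2$ and even in $p_1$, depends on the production. The term that is singular at both thresholds does not.

The spectrum also restricts an unknown incoherent background. Suppose that $F+B(E)$ is observed, with $B$ holomorphic in $\Omega$. This describes higher partial waves as long as their own threshold singularities are negligible. Equation~\eqref{eq:rho} implies
\begin{align}
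 &\prod_\pm F_>(p_1,\pm p_2)\,F_<(-p_1,\pm p_2)\nonumber\\
 &\qquad=\prod_\pm F_>(-p_1,\pm p_2)\,F_<(p_1,\pm p_2).
 \label{eq:bkg}
\end{align}
Writing each factor as the observed function minus $B$, the terms $B^4$ cancel, and an equation of at most third degree in $B$ remains. It can be trivial only if $F_>(p_1,p_2)$ is identically equal to one of the four factors on the right.

Assume that $F$ is finite and has a cusp at $E=\delta$, so that $F(\delta)\ne0$, and that $|S|<1$ there. Equality with $F_>(-p_1,\pm p_2)$ is then excluded by Eq.~\eqref{eq:rho} at $p_2=0$. Equality with $F_<(p_1,\pm p_2)$ is excluded as well: the coefficient of $p_2$ at that threshold is real in $F_>$ and imaginary in $F_<$, and they do not both vanish. Thus at most three backgrounds are compatible with a given spectrum. In what follows, $B$ is taken to be removed.

\section{Results}
\label{sec:results}

We begin with the scattering lengths. Inserting Eq.~\eqref{eq:iso} into Eq.~\eqref{eq:Wdef} yields
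\begin{equation}
 W=\frac{4\gamma_0^2\gamma_1^2-\kappa^4+2s\,(\gamma_0+\gamma_1)^2+4s^2}{(\gamma_0-\gamma_1)^2}.
 \label{eq:Wiso}
\end{equation}
At LO the $\gamma_I$ are constants, and $W=w_0+w_1s+w_2s^2$ with $w_2=4/(\gamma_0-\gamma_1)^2$ and $w_1=2(\gamma_0+\gamma_1)^2/(\gamma_0-\gamma_1)^2$. Therefore
\begin{equation}
 \left\{\frac1{a_0},\frac1{a_1}\right\}=\sqrt{\frac{w_1}{2w_2}}\pm\frac1{\sqrt{w_2}}\,.
 \label{eq:inv}
\end{equation}
If there is any absorption, unitarity requires the first root to have a negative imaginary part, which fixes its sign. Both complex scattering lengths, including the signs of their real parts, thus follow from the spectrum for arbitrary $P_\lambda(E)$. The coefficient $w_0$ provides a consistency check.

Only the assignment of the labels is left open, because $(M_{12},P_{\lambda2})\to(-M_{12},-P_{\lambda2})$ leaves Eq.~\eqref{eq:A} unchanged. Once $M$ is known, the four functions $F_\gtrless(p_1,\pm p_2)$ give the sums over $\lambda$ of $\alpha\bar\alpha$, $\alpha\bar\beta$, $\beta\bar\alpha$, and $\beta\bar\beta$, in the notation of property~(ii). They therefore determine the isoscalar and isovector production strengths $\sum_\lambda|P_{\lambda1}\pm P_{\lambda2}|^2$, which the relabeling interchanges. To fix the labels, it suffices to know that the isoscalar strength is the larger one. This is much weaker than assuming pure isoscalar production.

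Beyond LO, the value of $W$ midway between the thresholds is
\begin{equation}
 W\big|_{s=0}=\frac{4-\kappa^4a_0^2a_1^2}{(a_0-a_1)^2},
\end{equation}
with no correction from the effective ranges or from any higher shape parameter. An isospin-violating difference $M_{11}-M_{22}=2\epsilon=\mathcal O(\delta)$ enters Eq.~\eqref{eq:Wdef} only through $\epsilon\kappa^2$ and $\epsilon^2$, and hence at $\mathcal O(\delta^2)$.

\begin{table*}[t]
\centering
\caption{$ND$ scattering lengths in fm. The first column follows from the fit of Ref.~\cite{SGK} through Eq.~\eqref{eq:map}; only a central value can be given for $I=0$. The values in the third and fourth columns are those listed in Ref.~\cite{SGK}, and those in the last column were evaluated in Ref.~\cite{Shen}.}
\label{tab:a}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccccc}
\toprule
 & This work & Quoted in Ref.~\cite{SGK} & SU(4)~\cite{Mizutani} & Meson exchange~\cite{Haidenbauer} & Chiral~\cite{Wang}\\
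\midrule
$I=0$ & $-0.56+i\,1.02$ & $-0.79^{+0.66}_{-0.61}$ & $-0.57+i\,0.001$ & $-0.41+i\,0.04$ & $-2.46$\\
$I=1$ & $-2.5^{+0.9}_{-0.7}+i\,0.7^{+0.8}_{-0.7}$ & $-3.8^{+1.4}_{-2.0}+i\,2.7^{+1.6}_{-2.7}$ & $-1.47+i\,0.65$ & $-2.07+i\,0.57$ & $1.39$\\
\bottomrule
\end{tabular}
\end{table*}

We now apply this to the curve fitted in Ref.~\cite{SGK}. It is a LO spectrum, so by Eq.~\eqref{eq:inv} its scattering lengths are unique, but they are not the numbers in Eq.~\eqref{eq:old}. The latter are defined as $\ta_{0,1}=a_c\pm a_x$, where $a_c=f_{11}$ and $a_x=f_{12}$ are taken at the $pD^0$ threshold. At that point $p_1=0$ and $p_2=i\kappa$, and Eq.~\eqref{eq:f} gives
\begin{equation}
 M_{11}a_c+M_{12}a_x=1,\quad M_{12}a_c+(M_{22}+\kappa)a_x=0 .
\end{equation}
The sum and difference of these equations lead to
\begin{equation}
 \frac1{a_0}=\frac{1+\kappa\ta_1/2}{\ta_0}-\frac\kappa2,\qquad
 \frac1{a_1}=\frac{1+\kappa\ta_0/2}{\ta_1}-\frac\kappa2 .
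 \label{eq:map}
\end{equation}
This is the unitary cusp correction known from $K^-p$ scattering~\cite{Dalitz,MRR}. It is contained in the amplitude of Ref.~\cite{SGK}, but was not removed from the quoted values. The distinction matters, since it is $a_1$ that governs $nD^0$ scattering and that is computed in isospin-symmetric models or on the lattice.

The best-fit parameters are $a_c=(-11.7+i\,6.8)$~GeV$^{-1}$ and $a_x=(7.7-i\,6.8)$~GeV$^{-1}$. They give $|\kappa a_x|=0.90$, so the correction is of order one, and we obtain
\begin{align}
 \gamma_0&=(-81.7-i\,148.6)~\mev,\nonumber\\
 \gamma_1&=(-72.2-i\,20.0)~\mev,
 \label{eq:gam}
\end{align}
or $a_0=(-0.56+i\,1.02)$~fm and $a_1=(-2.54+i\,0.70)$~fm.

The uncertainty of $a_1$ can be bounded without knowing the correlations of the fit. Define
\begin{equation}
 \xi-i\upsilon=-\frac{\kappa\ta_1}{2+\kappa\ta_0},\quad\text{so that}\quad
 a_1=\frac2\kappa\left[\frac1{1+\xi-i\upsilon}-1\right].
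\end{equation}
When the three real parameters in Eq.~\eqref{eq:old} vary independently over their intervals, one has $0.547\le\xi\le1.87$ and $0\le\upsilon\le1.39$. In this rectangle $\upsilon<1+\xi$. Hence $\re a_1$ decreases with both variables, while $\im a_1$ increases with $\upsilon$ and decreases with $\xi$. Evaluating the corners gives
\begin{align}
 -3.25~\fm<\re a_1&<-1.59~\fm,\nonumber\\
 0\le\im a_1&<1.46~\fm .
 \label{eq:new}
\end{align}
These intervals contain the image of the entire published $1\sigma$ region. They are narrower than those in Eq.~\eqref{eq:old} by factors of two and three, and they contain neither the real nor the imaginary part of the old central value. The gain is due to removing the threshold effect, which amplifies variations of $a_1$. As Table~\ref{tab:a} shows, the result is close to that of the meson-exchange model.

For the isoscalar channel, a real $\ta_0$ implies $\im\gamma_0=\kappa\,\im\ta_1/(2\ta_0)$. The condition $\im\ta_0=0$ therefore does not remove the isoscalar absorption, as it was meant to, and the best fit even has $\im a_0>\im a_1$. The independent variation used above includes $\gamma_0=0$, so we cannot bound $a_0$ without the correlations.

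We turn to the poles, for which neither LO nor isospin symmetry is needed. Suppose that the spectrum comes from an amplitude with the following property:
\begin{quote}
(G) No pole in $\Omega$ lies at real $E$, and no two poles lie at complex-conjugate energies.
\end{quote}
We claim that a second admissible matrix $M'$, which need not satisfy (G) a priori, reproduces the spectrum for some choice of vertices if and only if
\begin{equation}
 S'(p_1,p_2)=e^{2ip_1c(E)}\,S(p_1,p_2),
 \label{eq:class}
\end{equation}
where $c$ is holomorphic in $\Omega$ and real on the real axis. In that case $\mathcal D$ and $\mathcal D'$ have the same zeros, on the same sheets and with the same multiplicities.

To prove this, assume that the spectra agree and set $R=S'/S$. By Eq.~\eqref{eq:Q}, $R$ is even in $p_2$, and so it is a meromorphic function of $p_1$ alone. Equations~\eqref{eq:S} and \eqref{eq:rho} give $R(-p_1)=1/R(p_1)$ and $R\bar R=1$. Thus $|R|=1$ for real $p_1$, and
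\begin{equation}
 R(-p_1^*)=R(p_1)^* .
 \label{eq:mirror}
\end{equation}

Suppose that $R(q)=0$. Then $q$ is not real, and there are two distinct points $(q,\pm p_2)$ on the surface. If $S$ were finite at both, $S'$ would vanish at both. This would require $\mathcal D'(-q,\pm p_2)=0$, contrary to property~(i). Hence $S$ has a pole at one of them. By Eq.~\eqref{eq:mirror}, the same argument gives a pole with $p_1=-q^*$. The two energies are complex conjugate, which contradicts (G). Therefore $R$ has no zeros, and since $R(-p_1)=1/R(p_1)$, it has no poles either.

It follows that $S$ and $S'$ have the same poles. By property~(i), these are exactly the zeros of $\mathcal D$ and of $\mathcal D'$ with $p_1\ne0$, including multiplicities. At the two points $(0,\pm i\kappa)$, (G) gives $\mathcal D\neq0$ and $S=1$. If $\mathcal D'$ vanished at one of them, the zero would be simple, because $M'_{22}-ip_2\ne0$ there, and $S'$ would equal $-1$. At the other point $\mathcal D'\ne0$ by property~(i), and $S'=1$. This is impossible, as $R$ is even in $p_2$. So $\mathcal D$ and $\mathcal D'$ have the same zeros everywhere, and $R(0)=1$.

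The domain of $p_1$ is star-shaped about the origin. Thus $\ln R$ is holomorphic, odd in $p_1$, and imaginary for real $p_1$, which is Eq.~\eqref{eq:class}.

Conversely, assume Eq.~\eqref{eq:class}. The argument just given shows again that $\mathcal D$ and $\mathcal D'$ have the same zeros. The function $H=e^{ip_1c}\mathcal D'/\mathcal D$ is then holomorphic, and it is even in $p_1$ by Eqs.~\eqref{eq:S} and \eqref{eq:class}. By property~(ii), $n'_\lambda=Hn_\lambda$ is a possible numerator. It gives $\mathcal A'_\lambda=e^{ip_1c}\mathcal A_\lambda$ and hence the same spectrum, which completes the proof.

The poles also depend continuously on the spectrum. Take a sequence of amplitudes with a fixed number of helicities, with $M$, $P_\lambda$, and $1/M_{12}$ uniformly bounded in $\Omega$, and with spectra converging pointwise to $F$. By Montel's theorem, every subsequence has a further subsequence with an admissible limit. That limit has the spectrum $F$, and hence the same poles as the original amplitude. By Hurwitz's theorem, the poles of the sequence converge to them. This argument gives no rate of convergence.

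\begin{table}[t]
\centering
\caption{Roots of Eq.~\eqref{eq:quartic} for the parameters in Eq.~\eqref{eq:gam}. Sheets are labeled by the signs of $(\im p_1,\im p_2)$, so that $(+,+)$ is the physical sheet.}
\label{tab:poles}
\medskip
\begin{tabular}{ccc}
\toprule
$y$ & Sheet & Pole [MeV]\\
\midrule
$1.711+i\,0.549$ & $(+,+)$ & $2801.8-i\,2.6$\\
$0.268-i\,0.293$ & $(-,+)$ & $2807.0-i\,9.4$\\
$-0.307+i\,0.191$ & $(+,-)$ & $2800.9-i\,10.3$\\
$1.848+i\,3.411$ & $(+,+)$ & $2818.8-i\,19.2$\\
\bottomrule
\end{tabular}
\end{table}

Condition (G) is easily checked for the fitted curve. In the uniformizing variable~\cite{Kato} $y=-i(p_1+p_2)/\kappa$, one has $p_{1,2}=i\kappa(y\mp1/y)/2$, and $\mathcal D=0$ becomes
\begin{equation}
 y^2\left(y+\frac{2\gamma_0}\kappa\right)\left(y+\frac{2\gamma_1}\kappa\right)=1,
 \label{eq:quartic}
\end{equation}
with $E=-\delta\,(y-1/y)^2/4$. The four roots are listed in Table~\ref{tab:poles}. The first two reproduce the poles quoted in Ref.~\cite{SGK}, which checks Eq.~\eqref{eq:gam}. All four have $\im E<0$, so (G) holds.

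Consequently, every admissible amplitude that reproduces this curve has a quasi-bound state at $2801.8-i\,2.6$~MeV on the physical sheet, provided $\Omega$ contains that point. No choice of isovector production, absorption, effective ranges, or isospin violation can remove it or turn it into a virtual state while leaving the curve unchanged.

The freedom in Eq.~\eqref{eq:class} is actually realized. For constant real $c$, define the diagonal matrices $C=\cos pc$ and $Z=p^{-1}\sin pc$, which are entire in $E$, and set
\begin{align}
 L&=C+ZM,\qquad M'=(CM-p^2Z)L^{-1},\nonumber\\
 P'_\lambda&=(L^T)^{-1}P_\lambda .
\end{align}
This is the radial translation familiar from hard-core scattering. For small enough $|c|$, the matrix $L$ is invertible on any given compact part of $\Omega$. Using $C^2+p^2Z^2=1$, one finds that $M'$ is symmetric, that $M'_{12}=M_{12}/\det L$, and that $L^\dagger(\im M')L=\im M$ at real $E$. Admissibility and unitarity are thus preserved. Moreover,
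\begin{equation}
 M'-ip=e^{-ipc}(M-ip)L^{-1},
\end{equation}
whose transpose gives $f'P'_\lambda=e^{ipc}fP_\lambda$.

Both the $pD^0$ and the $nD^+$ spectra are therefore unchanged, while $a_c\to a_c+c$. The induced isospin violation is $M'_{11}-M'_{22}=-c\kappa^2+\mathcal O(c^2)$, which is of natural size if $c$ is of the order of the interaction range. In the isospin limit, the transformation is $a_I\to a_I+c$. So the poles and $\im a_c$ are exact observables of the spectrum, whereas a common real shift of the scattering lengths cannot be determined from it at any statistics. With the hard scale of $0.42$~GeV estimated in Ref.~\cite{SGK}, this shift is of order $0.5$~fm. It is not included in Eq.~\eqref{eq:new}.

The corrected $a_1$ also changes the expected neutral partner. The $nD^0$ channel is a pure isovector, and at LO its pole lies at $-\gamma_1^2/2\mu$ relative to the threshold at $2804.4$~MeV. The central value is
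\begin{equation}
 M_{\rm pole}(nD^0)\simeq(2800.5-i\,2.3)~\mev .
\end{equation}
The binding energy is $3.9$~MeV, whereas using $\ta_1$ in place of $a_1$ would give $0.5$~MeV. This pole is lighter and much narrower than both Breit--Wigner solutions for the $\Sigma_c(2800)^0$ in Ref.~\cite{LHCb26}, whose masses are 2819 and 2848~MeV and whose widths are 33 and 99~MeV. We therefore do not identify it with that resonance.

Finally, we stress what has not been shown. The uniqueness statements concern the exact line shape, and analytic continuation amplifies statistical noise. In practice one would fit Eq.~\eqref{eq:A} with free numerators, and our results identify the exact degeneracies of such a fit. The 14 bins used in Ref.~\cite{SGK} are unlikely to constrain all of its parameters, and other pole configurations may describe them within errors. The statistical significance of the quasi-bound state is thus unchanged, and Eq.~\eqref{eq:new} inherits the assumptions of the published fit, including $\im\ta_0=0$.

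\section{Summary}
\label{sec:summary}

We have determined what the $s$-wave $pD^0$ spectrum in $\Lambda_b\to\pi^-pD^0$ can reveal about $ND$ scattering when the production is unknown. Reversing the sign of the $pD^0$ momentum eliminates the production vertex, and comparing the spectrum on the two sides of the $nD^+$ threshold then gives a complex function of the scattering matrix alone. At LO this yields both complex scattering lengths in closed form. To all orders, and under the generic condition (G), it fixes the poles and their sheets, and it determines the elastic $S$-matrix element up to the phase in Eq.~\eqref{eq:class}. The derivation applies to any two nearby $s$-wave thresholds without long-range forces.

For the existing fit to the LHCb data, the isovector scattering length is $-2.5^{+0.9}_{-0.7}+i\,0.7^{+0.8}_{-0.7}$~fm once the threshold splitting is removed. The pole at $2801.8-i\,2.6$~MeV is a property of the fitted curve, independent of the amplitude used to describe it. A finely binned measurement on both sides of the $nD^+$ threshold could test this state without a production model.

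\end{document}
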